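# Uniqueness and non-uniqueness for quasilinear degenerate evolution systems with coupled diffusion coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study degenerate PDE-PDE and PDE-ODE systems of biofilm type in which the diffusivity of each substrate depends on the biomass and on all substrates. Mitra and Sonner proved that weak solutions exist, and that they are unique if each diffusivity depends on its own substrate only. We prove uniqueness for fully coupled diffusivities, assuming a doubling condition on the degeneracy and some continuity of the substrate data. The domain is Lipschitz, the flow-fields are only bounded, and no additional regularity of the biomass data is needed.

We also show that uniqueness fails under the hypotheses of the existence theorem alone. Discontinuous initial data are admissible as long as the corresponding substrates are not coupled in a cycle. For cycles of any length, a single jump can generate a continuum of solutions.

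**Keywords:** degenerate diffusion • biofilm models • uniqueness • Lipschitz domains • self-similar solutions

**MSC:** 35K65, 35K59, 35A02, 35B35, 35C06

## 1 Introduction

Let $\Omega\subset\mathbb R^d$ be a bounded Lipschitz domain and $Q=\Omega\times(0,T]$. This paper is concerned with the uniqueness of weak solutions of

$$
\begin{aligned}
\partial_tM&=\nabla\cdot[D_0(M)\nabla M]+f_0(M,\vec S),\\
\partial_tS_j&=\nu_j\nabla\cdot[D_j(M,\vec S)\nabla S_j+\mathbf v_jS_j]+f_j(M,\vec S),\qquad j=1,\dots,k,\\
M(0)&=M_0,\quad \vec S(0)=\vec S_0,\quad M|_{\Gamma_1}=h_0,\quad \nabla M\cdot\hat{\mathbf n}|_{\Gamma_2}=0,\quad \nu_jS_j|_{\partial\Omega}=\nu_jh_j .
\end{aligned}\tag{1.1}
$$

Here $M\in[0,1)$ is a biomass density and the $S_j$ are substrate concentrations. A substrate is mobile if $\nu_j>0$ and immobile if $\nu_j=0$. The prototype is the biofilm model [8], where $D_0(M)$ is a multiple of $M^a(1-M)^{-b}$. The dependence of $D_j$ on $M$ expresses that substrates diffuse differently in the biofilm and in the surrounding liquid.

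For one substrate with constant diffusivity, well-posedness was proven in [9, 14]. Interior Hölder continuity, the Cauchy problem and attractors were studied in [13, 18, 22]. Mitra and Sonner [20] proved existence for the general system (1.1). Their uniqueness result [20, Theorem 3.2] requires $D_j=D_j(S_j)$ for every mobile substrate. We are not aware of a general uniqueness theorem even for $k=1$ and $D_1=D_1(M)$.

For scalar non-degenerate quasilinear equations, Auscher and Bechtel [3] proved uniqueness for bounded uniformly continuous data, and listed systems and $L^\infty$ data as open problems. Non-uniqueness was recently found for cross-diffusion systems that lack parabolicity [6, 10]. For systems with a monotone structure, similarity profiles are unique [19].

The difficulty lies in the flux $(D_j(M,\vec S)-D_j(M',\vec S')) \nabla S_j'$, which appears when two solutions are subtracted. The contraction principle controls $M-M'$ only in $L^1$. However, $\nabla S_j'$ can be unbounded near $t=0$, near $\partial\Omega$ and, for rough $\mathbf v_j$, in the interior. We extend the known results as follows.

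(a) *Uniqueness for coupled diffusion coefficients.* Theorem 3.1 covers Lipschitz coefficients $D_j(M,\vec S)$, mobile and immobile substrates, and all boundary conditions in (1.1).

(b) *A stability estimate for the biomass.* After integration in time, the difference of two densities is controlled on every small ball, with a loss that is only logarithmic in the radius (Proposition 3.1). This is the main new tool.

(c) *Non-uniqueness.* Theorem 4.1 shows that the assumptions under which [20] proves existence do not imply uniqueness. The counterexample is smooth and uniformly parabolic. It shows that our condition (U4) on the initial data cannot be dropped.

We do not know whether the other conditions (U1)–(U3) below are necessary. They are not needed in the decoupled case treated in [20].

Section 2 contains the assumptions and the solution concept. Uniqueness is proven in Section 3 and the counterexample is constructed in Section 4.

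## 2 Problem formulation

### 2.1 Preliminaries

As in [20], $\partial\Omega$ is split into disjoint regular Lipschitz parts $\Gamma_1,\Gamma_2$, either of which may be empty. We use this regularity only in the following form: for $\xi\in\overline\Gamma_1$ and small $r$, the surface measure of $\Gamma_1\cap B_r(\xi)$ is at least $cr^{d-1}$. Let $\mathcal H^1=\{u\in H^1(\Omega):u|_{\Gamma_1}=0\}$, with dual $\mathcal H^{-1}$, and

$$\mathcal W=L^\infty(Q)\cap H^1(0,T;\mathcal H^{-1})\cap C([0,T];L^2(\Omega)).$$

Equations and inequalities containing $\Delta$ are understood weakly, with test functions in $\mathcal H^1$. We set

$$\delta(x)=\operatorname{dist}(x,\partial\Omega),\qquad \delta_1(x)=\operatorname{dist}(x,\Gamma_1),\qquad \ell(x,t)=\min\{\delta(x),\sqrt t\},$$

where $\delta_1=\infty$ if $\Gamma_1=\emptyset$. Mean values are denoted by $\operatorname{avg}$. We write $a\lesssim b$ for $a\le Cb$, and $a\simeq b$ for a two-sided bound. Constants may depend on the data and on the solutions under consideration, but they do not deteriorate when $T$ is decreased. The exponent $\alpha\in(0,\frac12]$ may be decreased finitely many times.

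### 2.2 Assumptions on the data

The following hypotheses are those of [20].

- **(P1)** $D_0\in C([0,1))$ is positive on $(0,1)$ and strictly increasing on some $[0,\epsilon_0)$, with $D_0(0)=0$. Both $D_0(m)$ and $\Phi(m)=\int_0^mD_0$ tend to $\infty$ as $m\nearrow1$.
- **(P2)** $D_j:[0,1]\times\mathbb R^k\to[D_{\min},D_{\max}]\subset(0,\infty)$ is Lipschitz.
- **(P3)** $\mathbf v_j\in L^\infty(Q)^d$.
- **(P4)** $f_0,\dots,f_k$ are Lipschitz and $f_0(0,\cdot)\ge0$.
- **(P5)** $M_0\geq0$, $\overline M:=\operatorname{ess\,sup}M_0<1$, and $\vec S_0\in L^\infty(\Omega)^k$.
- **(P6)** $h_0$ and $h_j$ are traces of $H^1(\Omega)$ functions, with values between the essential bounds of $M_0$ and of $\vec S_0$, respectively.

Let $J=\{j:\nu_j>0\}$. Let $J_c$ consist of those $j\in J$ for which $S_{0,j}\in C(\overline\Omega)$ and $S_{0,j}=h_j$ on $\partial\Omega$, and let $J_d=J\setminus J_c$. For uniqueness we assume in addition:

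- **(U1)** $D_0(2m)\le CD_0(m)$ for small $m$.
- **(U2)** $h_j$ is Hölder continuous for $j\in J$.
- **(U3)** If some $D_j$, $j\in J$, depends on an immobile substrate, then $|S_{0,l}(x)-S_{0,l}(y)|\le C(|x-y|/\delta(x))^\alpha$ for all $l\notin J$.
- **(U4)** The set $J_d$ can be ordered such that, for $j\in J_d$, $D_j$ is independent of $s_i$ whenever $i\in J_d$ comes after $j$.

**Remark 2.1 (Assumptions (U1)–(U4)).** Every power-law degeneracy satisfies (U1), and Hölder continuous data satisfy (U3). Condition (U4) says that the dependencies among the discontinuous mobile substrates contain no cycle of length at least two. It is void if $J_d$ has at most one element. For the model [8] with a diffusivity $D_1(M,S)$, only (U2) has to be checked.

### 2.3 Weak solutions

**Definition 1 (Weak solution).** A weak solution is a pair $(M,\vec S)$ such that

- $M\in\mathcal W$, $0\le M<1$ a.e., and $\Phi(M)\in L^2(0,T;H^1(\Omega))$;
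- $S_j\in H^1(0,T;H^{-1}(\Omega))\cap C([0,T];L^2(\Omega))$ and $\nu_jS_j\in L^2(0,T;H^1(\Omega))$;
- the initial data are attained, $\Phi(M)=\Phi(h_0)$ on $\Gamma_1$, and $\nu_jS_j=\nu_jh_j$ on $\partial\Omega$;
- $\partial_tM=\Delta\Phi(M)+f_0(M,\vec S)$ in $L^2(0,T;\mathcal H^{-1})$, and the equations for $S_j$ hold in $L^2(0,T;H^{-1}(\Omega))$.

The existence theory also uses the condition **(P4\*)**: $f_0(m,\vec s)\le f_{\max}(m)$ for a non-negative locally Lipschitz function $f_{\max}$. By [20, Theorems 3.1 and 4.1], (P1)–(P6) and (P4\*) yield a weak solution with $\operatorname{ess\,sup}_QM<1$. This holds for every $T$ if $\Gamma_1\ne\emptyset$, and for small $T$ otherwise.

## 3 Uniqueness for coupled diffusion coefficients

**Theorem 3.1 (Uniqueness).** *Let (P1)–(P6) and (U1)–(U4) hold. If $(M,\vec S)$ is a weak solution of (1.1) with $\operatorname{ess\,sup}_QM<1$, then it is the only weak solution.*

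**Corollary 3.1.1 (Well-posedness).** *If (P4\*) holds as well, then (1.1) has exactly one weak solution. It is global for Dirichlet or mixed boundary conditions, and local for homogeneous Neumann conditions.*

After some reductions in Section 3.1, we estimate the difference of two densities in Section 3.2. Section 3.3 establishes the regularity of weak solutions, and Section 3.4 treats the linear equation for the difference of two substrates. The estimates are combined in Section 3.5.

### 3.1 A comparison principle and first reductions

**Lemma 3.1 (Comparison).** *Let $\Phi$ be continuous and strictly increasing. Let $N_i\in\mathcal W$, $\Phi(N_i)\in L^2(0,T;H^1(\Omega))$ and $g_i\in L^\infty(Q)$ satisfy*

$$\partial_tN_1\le\Delta\Phi(N_1)+g_1,\qquad \partial_tN_2\ge\Delta\Phi(N_2)+g_2 .$$

*Suppose that $N_1(0)\le N_2(0)$ and $\Phi(N_1(t))\le\Phi(N_2(s))$ on $\Gamma_1$ for a.e. $t,s$. If $g_1\le g_2$ a.e. on $\{N_1\ge N_2\}$, then $N_1\le N_2$.*

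*Proof.* We use Otto's doubling of the time variable [21]. Test the first inequality at time $t$ and the second at time $s$ with $\min\{1,[\Phi(N_1(t))-\Phi(N_2(s))]_+/\varepsilon\}$. Apply the chain rule of [1, 21] and subtract. The diffusion terms have a favourable sign, and $\varepsilon\to0$ gives

$$(\partial_t+\partial_s)\int_\Omega[N_1(t)-N_2(s)]_+\le\int_{\{N_1(t)>N_2(s)\}}[g_1(t)-g_2(s)]_+\quad\text{in }\mathcal D'((0,T)^2).$$

Now let the test function concentrate on $s=t$. By the continuity of translations in $L^1$, the upper limit of the right side is at most $\int_{\{N_1\ge N_2\}}[g_1-g_2]_+=0$. ∎

For every weak solution, $\vec S$ is bounded. Indeed, $|f_j|\lesssim1+|\vec S|$. If $\vec S\in L^p(Q)$, then Aronson's Gaussian bound [2] places the mobile components in $L^q(Q)$ whenever $1/q>1/p-2/(d+2)$. The immobile components follow by Gronwall's lemma, and finitely many steps give $q=\infty$. Hence, for some $L$,

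$$|f_0(M,\vec S)|\le L,\qquad f_0(M,\vec S)\ge-LM .$$

By Lemma 3.1, $M\le\overline M+Lt$ for small $t$.

Until the last step of the proof we take $T\le1$ so small that the solutions considered satisfy $M\le m_*<1$, and that $\sqrt T$ is small compared with the Lipschitz charts of $\Omega$. We may assume $\epsilon_0<m_*$. We replace $D_0$ by $D(m)=D_0(\min\{|m|,m_*\})$ and change $\Phi$ accordingly. By (P1) and (U1), $D$ is bounded and

$$D(m)\lesssim D(m')\qquad\text{for }0\le m\le2m'. \tag{3.1}$$

Consequently, $D(m)\gtrsim m^a$ on $[0,1]$ for some $a>0$, and

$$\Phi(m)\simeq mD(m),\qquad \Phi(m')-\Phi(m)\simeq D(m')(m'-m)\qquad\text{for }0\le m\le m'. \tag{3.2}$$

For this $\Phi$, the scalar problems $\partial_tN=\Delta\Phi(N)+g-cN$ with bounded $g$, constant $c\ge0$, bounded initial data and boundary data $h_0$ have bounded weak solutions, see [1, 20].

### 3.2 A stability estimate for the biomass density

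**Proposition 3.1 (Local stability).** *Let $M_1,M_2\ge0$ be bounded weak solutions of $\partial_tM_i=\Delta\Phi(M_i)+g_i$ with the same initial and boundary data, where $g_i\in L^\infty(Q)$ and $g_i\ge-LM_i$. Suppose that a bounded non-decreasing function $e\geq0$ satisfies*

$$\int_0^t|g_1-g_2|(x,s)\,ds\le L\int_0^t|M_1-M_2|(x,s)\,ds+e(t)\qquad\text{a.e. in }Q. \tag{3.3}$$

*Let $E(t)=\int_0^te$. Then, for $(x,t)\in Q$ and $r\le\ell(x,t)/2$,*

$$\operatorname*{avg}_{B_r(x)}\int_0^t|M_1-M_2|\,ds\lesssim E(t)\log\frac t{r^2}.$$

*Proof.* **(Step 1) A potential.** Let $\widetilde M$ solve the same problem with the source $\widetilde g=\max\{g_1,g_2\}$. Then $\widetilde M\ge M_1,M_2$ and $\widetilde g\ge-L\widetilde M$. As in Oleinik's classical uniqueness proof, we integrate in time. Set

$$w=\exp(-Lt)\sum_{i=1}^2(\widetilde M-M_i),\qquad V(t)=\int_0^t\exp(-Ls)\sum_{i=1}^2\big(\Phi(\widetilde M)-\Phi(M_i)\big)\,ds\in\mathcal H^1 .$$

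Since $|M_1-M_2|\le \exp(Lt)w$, it suffices to estimate $w$. The equations give

$$w=\Delta V+\int_0^t\exp(-Ls)\,\partial_sX\,ds,\qquad X(t)=\int_0^t\big(|g_1-g_2|-L\exp(Ls)w\big)\,ds.$$

We have $X\le e$ by (3.3). An integration by parts in time therefore yields

$$0\le w\le\Delta V+e. \tag{3.4}$$

With $\Lambda=\sup D$, we also have

$$D(\widetilde M)w\lesssim\partial_tV\le\Lambda w,\qquad\text{and}\qquad\partial_tV\le D(\widetilde M)w\ \text{ on }\{\widetilde M<\epsilon_0\}. \tag{3.5}$$

Testing $\partial_tV\le\Lambda(\Delta V+e)$ with $[V-\Lambda E]_+$ shows that $V\le\Lambda E$.

**(Step 2) The potential degenerates with the diffusion.** We claim that

$$V(x,t)\lesssim E(t)\,D(\widetilde M(x,t))\qquad\text{a.e. in }Q. \tag{3.6}$$

Fix a convex $\chi\in C^2(\mathbb R)$ with $0\le\chi'\le1$, $\chi=0$ on $(-\infty,1]$, and $\chi(s)=(s-1)^{a+3}$ for $s$ slightly larger than $1$. For $K\ge\Lambda$ and $\mu,\varepsilon>0$, put

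$$\theta(t)=K\exp(Kt)(E(t)+\varepsilon),\quad P=\frac V\theta,\quad \gamma(P)=\Phi(\mu)\,\chi\Big(\frac P{D(\mu)}\Big),\quad N=\Phi^{-1}(\gamma(P)).$$

Then $P\le1$ and $\gamma(P)\lesssim\mu P$. Hence $N<\epsilon_0$ for $\mu\le\mu_0$, where $\mu_0<\epsilon_0$ is fixed. The function $\Phi^{-1}\circ\gamma$ is $C^1$, because its derivative is comparable to $N\gamma'/\gamma$ and $N\lesssim\gamma^{1/(a+1)}$. In particular, $\partial_tN$ is bounded.

On $\{N>0\}$ we have $D(N)\le C_1P$, with $C_1$ independent of $K,\mu,\varepsilon$. Indeed, if $N\le\mu$, then $D(N)\le D(\mu)<P$. If $N\ge\mu$, then $D(N)\simeq\gamma(P)/N\lesssim P$.

Since $\gamma$ is convex and non-decreasing, (3.4) gives $\Delta\Phi(N)\ge\gamma'(P)(w-e)/\theta$. Thus $\partial_tN\le\Delta\Phi(N)+g$, where $g$ is bounded, vanishes on $\{N=0\}$, and elsewhere equals

$$g=\frac{\gamma'(P)}\theta\Big[\frac{\partial_tV}{D(N)}-w+e-\frac{P}{D(N)}\theta'\Big].$$

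On $\{N\ge\widetilde M,\ N>0\}$, (3.5) gives $\partial_tV\le D(N)w$. Moreover, $\theta'\ge Ke+K\theta$. For a large fixed $K\ge C_1$ we obtain on this set

$$g\le-K\frac{P\gamma'(P)}{D(N)}\le-K\frac{\Phi(N)}{D(N)}\le-LN\le\widetilde g .$$

Also $g=0\le\widetilde g$ where $N=\widetilde M=0$. As $N$ vanishes initially and on $\Gamma_1$, Lemma 3.1 gives $N\le\widetilde M$.

It follows that $P\le\chi^{-1}(1)D(\mu)$ on $\{\widetilde M\le\mu\}$. Letting $\varepsilon\to0$ and varying $\mu$ through the rationals proves (3.6) on $\{\widetilde M<\mu_0\}$. Elsewhere (3.6) follows from $V\le\Lambda E$.

**(Step 3) Large densities.** Fix $x,t,r$ and write $E=E(t)$, which we may assume positive. Choose $\mu\le\epsilon_0/4$ with $D(\mu)=\lambda:=D(\epsilon_0/4)r^2/t$. Up to time $t$, (3.1) and (3.6) give $D(\widetilde M)\gtrsim\lambda+V/E$ on $\{\widetilde M>\mu\}$. Since $\partial_sV\ge0$, (3.5) implies, a.e. in $\Omega$,

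$$\int_0^tw\,\mathbf 1_{\{\widetilde M>\mu\}}\,ds\lesssim E\int_0^t\frac{\partial_sV}{V+\lambda E}\,ds\le E\log\Big(1+\frac\Lambda\lambda\Big)\lesssim E\log\frac t{r^2}.$$

**(Step 4) Small densities.** Let $\varphi\in C_c^\infty(B_{2r}(x))$ be a cut-off function with $\varphi=1$ on $B_r(x)$ and $|\nabla\varphi|\lesssim1/r$. Set $u_*=\Phi(2\mu)\simeq\mu\lambda$ and $\zeta=\varphi[1-\Phi(\widetilde M)/u_*]_+$. By the convexity of $\Phi$ on $[0,\epsilon_0)$, $\zeta\ge\frac12$ on $B_r(x)\cap\{\widetilde M\le\mu\}$.

We test the equation for $\widetilde M$ with $-\varphi^2[u_*-\Phi(\widetilde M)]_+$. Since $0\le\int_m^\infty[u_*-\Phi]_+\le2\mu u_*$ for $m\geq0$, we obtain

$$u_*^2\int_0^t\!\!\int_\Omega|\nabla\zeta|^2\lesssim r^d\Big(\mu u_*+\frac{tu_*^2}{r^2}\Big),\qquad\text{that is,}\qquad\int_0^t\!\!\int_\Omega|\nabla\zeta|^2\lesssim\frac{r^d}\lambda .$$

By (3.6), $V\le V_*:=CE\lambda$ where $\zeta\ne0$. Testing (3.4) with $\zeta^2(V+V_*)$ and using Young's inequality gives, at almost every time,

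$$\int_\Omega w\zeta^2\le4V_*\int_\Omega|\nabla\zeta|^2+2e\int_\Omega\zeta^2 .$$

Hence $\int_0^t\int_\Omega w\zeta^2\lesssim Er^d$. Together with Step 3, this proves the proposition. ∎

### 3.3 Regularity of weak solutions

Let $\mathcal R$ be the class of bounded functions $F$ on $Q$ such that, for some $\alpha>0$,

$$|F(x,t)-F(y,s)|\lesssim\Big(\frac{|x-y|}{\ell(x,t)}+\frac{|t-s|}t\Big)^\alpha .$$

These functions may be discontinuous at $\partial\Omega$, but their continuity in time is uniform in $x$.

**Lemma 3.2 (Regularity of the biomass).** *$M\in\mathcal R$.*

*Proof.* **(Step 1) Away from $\Gamma_1$.** We show that, for $\rho\le R\le\frac12\min\{\delta_1(x),\sqrt t\}$,

$$\operatorname*{osc}_{(B_\rho(x)\cap\Omega)\times(t-\rho^2,t]}M\lesssim(\rho/R)^\alpha. \tag{3.7}$$

We follow the intrinsic scaling method of [7], used in [13] for power-law degeneracies. Near $\Gamma_2$, we flatten the boundary by a volume-preserving bi-Lipschitz map and reflect evenly. In all cases we get a local solution of $\partial_tM=\nabla\cdot(\mathbf a(x)\nabla\Phi(M))+g$, with $\mathbf a$ bounded and uniformly elliptic and $|g|\le L$.

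Let $Q(r,\mu)=B_r(x)\times(t-r^2/D(\mu),t]$. Suppose that $M\le\mu$ there and that $Lr^2\le\eta\mu D(\mu)$, where $\eta<1$ is chosen below. Rescale such that $r=\mu=D(\mu)=1$. By (3.1), $D\lesssim1$ on $[0,1]$ and $D\simeq1$ on $[\frac14,1]$. The source is bounded by $\eta$.

Let $u=\Phi(M)$, $l\in[\Phi(\frac14),\Phi(\frac12)]$, and let $\varphi$ be a parabolic cut-off function. We have $[l-u]_+^2\lesssim\int_M^1[l-\Phi]_+\lesssim\mathbf 1_{\{u<l\}}$. Testing with $-\varphi^2[l-u]_+$ therefore gives

$$\sup_t\int\varphi^2[l-u]_+^2+\iint|\nabla(\varphi[l-u]_+)|^2\lesssim\iint_{\{u<l\}}\big(\varphi^2+|\nabla\varphi|^2+|\partial_t\varphi|\big).$$

De Giorgi's iteration yields a constant $c_0>0$ and the following alternative.

(i) If $|\{M<\frac12\}|\le c_0$, then $M\ge\frac14$ on the cylinder of half the size.

(ii) Otherwise, $1-\max\{M,\frac12\}$ equals $\frac12$ on a set of measure at least $c_0$. It is a non-negative supersolution of a uniformly parabolic equation with source $-\eta$. For small $\eta$, the weak Harnack inequality [17, Chapter VI] gives $M\le1-\eta$ on a smaller cylinder of fixed size with the same vertex.

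We apply this to $Q(r_n,\mu_n)$ with $\mu_n=(1-\eta)^n$ and $r_n=cR\vartheta^n$. For small $c,\vartheta$, (3.1) shows that the hypotheses persist as long as (ii) occurs. When (i) first occurs, the rescaled equation is uniformly parabolic and the De Giorgi–Nash estimate applies on all smaller scales. Since $D$ is bounded, $Q(r,\mu)$ contains a standard cylinder of radius $cr$. This proves (3.7).

**(Step 2) Near $\Gamma_1$.** Let $M^\pm$ satisfy the same boundary conditions as $M$, and

$$
\begin{aligned}
\partial_tM^-&=\Delta\Phi(M^-)-LM^-,& M^-(0)&=0,\\
\partial_tM^+&=\Delta\Phi(M^+)+L(2-M^+),& M^+(0)&=2 .
\end{aligned}
$$

By Lemma 3.1, $0\le M^-\le M\le M^+\le2$. Comparison with time translates shows that $M^-$ is non-decreasing and $M^+$ is non-increasing in time.

Let $u_\infty$ be the bounded solution of $\Delta u_\infty=0$ with $u_\infty=\Phi(h_0)$ on $\Gamma_1$, and let $Z^\pm=t^{-1}\int_0^t\Phi(M^\pm)-u_\infty\in\mathcal H^1$. Then

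$$Z^-\le\Phi(M(t))-u_\infty\le Z^+,\qquad|Z^\pm|\lesssim1,\qquad|\Delta Z^\pm|\lesssim1/t .$$

De Giorgi's boundary Hölder estimate for the mixed elliptic problem (see [11]), applied at the scale $\sqrt t$, gives

$$|\Phi(M(x,t))-u_\infty(x)|\lesssim(\delta_1(x)/\sqrt t)^\alpha. \tag{3.8}$$

**(Step 3) Conclusion.** The spatial estimate follows from (3.7). Let $h=(t-s)/t$ be small. If $\delta_1(x)\ge h^{1/4}\sqrt t$, use (3.7) with $R=h^{1/4}\sqrt t/2$. Otherwise, use (3.8) at the times $t$ and $s$, and the Hölder continuity of $\Phi^{-1}$. In both cases $|M(x,t)-M(x,s)|$ is bounded by a positive power of $h$. ∎

From now on, let $\beta(x,t)=\ell(x,t)^{\alpha-1}t^{-\alpha/2}$.

**Lemma 3.3 (Regularity of the substrates).** *For $j\in J$ we have $D_j(M,\vec S)\in\mathcal R$ and*

$$|\nabla S_j|\le\eta_j\beta+\mathfrak g,\qquad\|\mathfrak g\|_{L^q(Q)}\le Cq\quad\text{for all }q\ge2. \tag{3.9}$$

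*The numbers $\eta_j=\eta_j(T)$ are bounded. If $j\in J_c$, then $\eta_j\to0$ as $T\to0$.*

*Proof.* The function $S_j$ solves a uniformly parabolic equation with the sources $\nabla\cdot(\nu_j\mathbf v_jS_j)$ and $f_j$, where $\mathbf v_jS_j$ and $f_j$ are bounded. By (U2) and the Hölder estimate up to the lateral boundary [16, Chapter III, §10],

$$|S_j(x,t)-S_j(y,s)|\lesssim\Big(\frac{|x-y|+|t-s|^{1/2}}{\sqrt t}\Big)^{2\alpha}. \tag{3.10}$$

Thus $S_j\in\mathcal R$. The immobile substrates are Lipschitz in time. If they enter some $D_j$, then (U3) and Gronwall's lemma give

$$|S_l(x,t)-S_l(y,t)|\lesssim\Big(\frac{|x-y|}{\delta(x)}\Big)^\alpha+\int_0^t\Big(\frac{|x-y|}{\ell(x,s)}\Big)^\alpha ds\lesssim\Big(\frac{|x-y|}{\ell(x,t)}\Big)^\alpha. \tag{3.11}$$

Hence $D_j(M,\vec S)\in\mathcal R$.

Cover $Q$ by Whitney cylinders of radius comparable to $\ell$, whose doubles lie in $Q$ and have bounded overlap. On each doubled cylinder, (3.10) gives $\operatorname{osc}S_j\le\eta_j(\ell/\sqrt t)^\alpha$. If $j\in J_c$, then $S_j\in C(\overline Q)$. Taking the geometric mean of (3.10) and the modulus of continuity, we can then arrange that $\eta_j\to0$.

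On a doubled cylinder write $S_j=S^{(1)}+S^{(2)}$, where $S^{(1)}$ solves the equation without sources and $S^{(2)}$ vanishes on the parabolic boundary. After rescaling, the diffusion coefficient is uniformly Hölder continuous. On the original cylinder, the Schauder estimate gives $|\nabla S^{(1)}|\lesssim\eta_j\beta$.

The energy estimate gives $\operatorname{avg}|\nabla S^{(2)}|^2\lesssim1$. Campanato's interior estimate [5], for Hölder coefficients and bounded divergence-form data, bounds $\nabla S^{(2)}$ in parabolic BMO. By the John–Nirenberg inequality, $\operatorname{avg}|\nabla S^{(2)}|^q\le(Cq)^q$ on the original cylinder. Summing over the cylinders proves (3.9). ∎

### 3.4 A linear problem with a singular drift

Let $A\in\mathcal R$ with $A\gtrsim1$, and let $|\mathbf b|\lesssim\beta+\mathfrak g$, where $\mathfrak g\in L^q(Q)$ for all $q<\infty$. Fix $\sigma\in(0,1)$ and $1<p<2/(1+\sigma)$. We use the following norms, which are related to the Whitney-average norms in [3]:

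$$
\begin{aligned}
\mathcal N_t(z)&=\sup_{s\le t}\ \operatorname*{ess\,sup}_{x\in\Omega}\Big(\operatorname*{avg}_{(s/2,s)}|z(x,\cdot)|^p\Big)^{1/p},\\
[F]_t&=\sup\Big\{\Big(\frac r{\sqrt s}\Big)^{\sigma}\operatorname*{avg}_{B_r(x)\times(s/2,s)}|F|\ :\ x\in\Omega,\ s\le t,\ r\le\tfrac12\ell(x,s)\Big\}.
\end{aligned}
$$

**Proposition 3.2 (Linear estimate).** *Let $H,F$ be square integrable. Let $z\in L^2(0,T;H_0^1(\Omega))\cap C([0,T];L^2(\Omega))$ be a bounded weak solution of*

$$\partial_tz=\nabla\cdot(A\nabla z+\mathbf bz+H)+F,\qquad z(0)=0. \tag{3.12}$$

*Then $\mathcal N_t(z)\lesssim[\sqrt s\,H]_t+t[F]_t$ for $t\le T$, where $s$ denotes the time variable.*

The proof uses the adjoint equation

$$-\partial_s\phi=\nabla\cdot(A\nabla\phi)-\mathbf b\cdot\nabla\phi. \tag{3.13}$$

We have $\beta\le\varepsilon/\delta+\varepsilon^{-1/\alpha}s^{-1/2}$ for $\varepsilon\in(0,1)$. Hardy's inequality thus gives

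$$\|\beta\psi\|_{L^2(\Omega)}\lesssim\varepsilon\|\nabla\psi\|_{L^2(\Omega)}+\varepsilon^{-1/\alpha}s^{-1/2}\|\psi\|_{L^2(\Omega)},\qquad\psi\in H_0^1(\Omega).$$

In the energy inequalities, the part of $\mathbf b$ that is singular at $\partial\Omega$ is therefore absorbed. What remains is a drift of size $s^{-1/2}+\mathfrak g$. In Moser's iteration with exponent $n$ one takes $\varepsilon\simeq1/n$, which only produces a harmless power of $n$.

Consequently, the classical theory [2, 16, 17] applies on time intervals $[\vartheta t,t]$, with scale-invariant constants depending on $\vartheta$. We use the following facts for (3.13).

- The Dirichlet problem is well-posed in the energy class, and the maximum principle holds.
- Caccioppoli's inequality, the local $L^2$–$L^\infty$ bound and the Hölder estimate hold, up to any part of $\partial\Omega$ on which $\phi$ vanishes. Harnack's inequality holds in the interior.
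- For $\rho\le\ell(y,s)/2$,
$$|\nabla\phi(y,s)|\lesssim\rho^{-1}\operatorname*{osc}_{B_\rho(y)\times[s,s+\rho^2)}\phi. \tag{3.14}$$
- The Green function $G\ge0$ of (3.12) satisfies, for $t/2\le s<t$,
$$G(x,t;y,s)\lesssim\mathcal K_{t-s}(x-y),\qquad\mathcal K_\tau(x):=\tau^{-d/2}\exp(-c|x|/\sqrt\tau). \tag{3.15}$$

The drift is critical at $s=0$, so small times need a separate argument. We extend $G$ by zero for $y\notin\Omega$ and allow $c$ to decrease.

**Lemma 3.4 (Green function up to the initial time).** *Estimate (3.15) holds for all $0<s<t$. Moreover, there is $\alpha_0>0$ such that, for $R^2\le\min\{s,(t-s)/2\}$,*

$$\operatorname*{osc}_{B_{2R}(y)\times[s,s+R^2)}G(x,t;\cdot,\cdot)\lesssim(s/t)^{\alpha_0}\,\mathcal K_{t-s}(x-y).$$

*Proof.* **(Step 1) Localisation.** Let $\phi$ be a bounded solution of (3.13) in $(B_r\cap\Omega)\times(0,\tau]$ with $\phi\le0$ on $\partial\Omega\cap B_r$. We claim that

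$$\sup_{B_{r/2}\times(0,\tau]}\phi\le\sup_{B_r}[\phi(\cdot,\tau)]_++C\exp(-cr/\sqrt\tau)\sup[\phi]_+. \tag{3.16}$$

We may assume $r\ge\sqrt\tau$. Put $s_n=2^{-n}\tau$, $r_n=\frac r2(1+2^{-n/4})$ and $a_n=\sup_{B_{r_n}}[\phi(\cdot,s_n)]_+$. For $y_0\in B_{r_{n+1}}$, apply the energy estimate to $[\phi-a_n]_+$ on $[s_{n+1},s_n]$, with the weight $\exp(-|y-y_0|/\sqrt{s_n})$ and a cut-off in $B_{r_n}$. Then apply the local $L^2$–$L^\infty$ bound. This gives

$$\phi\le a_n+C\exp(-c2^{n/4}r/\sqrt\tau)\sup[\phi]_+\qquad\text{on }B_{r_{n+1}}\times[s_{n+1},s_n].$$

Summation over $n$ proves (3.16).

Now let $\phi=G(x,t;\cdot,\cdot)$. By the maximum principle, $\phi\lesssim t^{-d/2}$ for $s\le t/2$. Applying (3.16) with $\tau=t/2$ on $B_{|x-y|/2}(y)$ extends (3.15) to all $s$.

**(Step 2) Decay of the oscillation.** Let $r^2\le t/2$, and normalise $\phi$ to have infimum $0$ and supremum $1$ on $B_r(y)\times(0,r^2)$. For each small $\vartheta$ there is $c_\vartheta>0$ such that

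$$\phi(\cdot,\vartheta r^2)\le1-c_\vartheta\qquad\text{on }B_{r/8}(y),$$

possibly after replacing $\phi$ by $1-\phi$. If $B_{r/4}(y)\subset\Omega$, this follows from Harnack's inequality. Otherwise no replacement is made: the boundary Hölder estimate gives $\phi\le\frac12$ near $\partial\Omega$, and Harnack's inequality for $1-\phi$ carries the bound inside.

Apply (3.16) to $\phi-1+c_\vartheta$. For a small fixed $\vartheta$, we get $\phi\le1-c_\vartheta/2$ on $B_{r/16}(y)\times(0,\vartheta r^2)$. Iterating from $r\simeq\sqrt t$ down to $r\simeq\sqrt s$ proves the assertion for $s\le t/8$. For larger $s$ it follows from (3.15). ∎

Proposition 3.1 only controls time integrals. We therefore need a bound for $\nabla_yG$ near $\partial\Omega$ by a weight that does not depend on time. This is where the uniform continuity of $A$ in time is used.

**Lemma 3.5 (A time-independent weight).** *There is $\kappa\in(0,\frac14]$ with the following property. For $t_1\le T$ and $R^2\le\kappa t_1$, there is a function $\pi\ge0$ on $\Omega$ such that:*

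*(a) If $(1-\kappa)t_1\le s\le t_1$, and $\phi\ge0$ solves (3.13) in $\Omega\times[s,s+R^2)\subset Q$ with zero boundary values, then its zero extension satisfies*

$$|\nabla\phi(y,s)|\lesssim\pi(y)\operatorname*{osc}_{B_{2R}(y)\times[s,s+R^2)}\phi .$$

*(b) If $f\ge0$ and $\operatorname{avg}_{B_r(y)}f\le(R/r)^\sigma$ whenever $r\le\frac12\min\{\delta(y),R\}$, then every ball $B_R$ satisfies*

$$\int_{B_R\cap\Omega}(\pi+R^{-1})f\lesssim R^{d-1}.$$

*Proof.* Let $A_1=A(\cdot,t_1)$. Let $\Psi$ and $\omega$ be the Green function and the elliptic measure of $-\nabla\cdot(A_1\nabla)$ in $\Omega$, with a fixed pole. By [4], $\omega$ is doubling and, for $\xi\in\partial\Omega$ and small $r$,

$$\sup_{B_r(\xi)\cap\Omega}\Psi\simeq\Psi(\xi_r)\simeq r^{2-d}\omega(B_r(\xi))=:\Psi_\xi(r).$$

Here $\xi_r\in B_r(\xi)\cap\Omega$ is any point with $\delta(\xi_r)\simeq r$.

Let $Z_r=(B_r(\xi)\cap\Omega)\times[s,s+r^2)$. Suppose that $0\le\phi^0\le1$ solves $-\partial_s\phi^0=\nabla\cdot(A_1\nabla\phi^0)$ in $Z_{r/2}$ and vanishes on $\partial\Omega$. The local comparison theorem of [12], applied to $\phi^0$ and the stationary solution $\Psi$, gives

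$$\phi^0\lesssim\Psi/\Psi_\xi(r)\qquad\text{in }Z_{cr}. \tag{3.17}$$

All these constants depend only on $\Omega$ and the ellipticity bounds. For $d=1$ the statements are elementary.

**(Step 1) Boundary decay.** Let $r\le R$ and normalise $\sup_{Z_r}\phi=1$. Let $\phi^0$ be as above, with $\phi^0=\phi$ on the backward parabolic boundary of $Z_{r/2}$, and set $\psi=\phi-\phi^0$. On $Z_r$ we have $|A-A_1|\lesssim\kappa^\alpha$ and $\beta\lesssim\kappa^{\alpha/2}/\delta$. With norms in $L^2(Z_{r/2})$, the energy, Caccioppoli and Hardy inequalities give

$$\|\nabla\psi\|^2\lesssim\|\nabla\phi\|\big(\kappa^\alpha\|\nabla\psi\|+\|\mathbf b\psi\|\big),\quad\|\nabla\phi\|\lesssim r^{d/2},\quad\|\mathbf b\psi\|\lesssim\kappa^{\alpha/2}\|\nabla\psi\|+r^{(d+1)/2}.$$

In the last bound we used $|\psi|\le1$ and $\mathfrak g\in L^{2d+4}(Q)$. Since $r^2\le\kappa$, Poincaré's inequality shows that $\operatorname{avg}_{Z_{r/2}}\psi^2=o(1)$ as $\kappa\to0$, uniformly in all other parameters.

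For small $\vartheta$, the local $L^2$–$L^\infty$ bound for $\phi$ on $Z_{2\vartheta r}$ and (3.17) now yield

$$\sup_{Z_{\vartheta r}}\phi\le C_2\frac{\Psi_\xi(\vartheta r)}{\Psi_\xi(r)}+C_\vartheta\,o(1),$$

with $C_2$ independent of $\vartheta$. By doubling, the quotient is at least $c_\vartheta>0$. Put $\varepsilon=(1-\sigma)/2$. First choose $\vartheta$ with $2C_2\le\vartheta^{-\varepsilon}$, and then $\kappa$ such that the second term is smaller than the first. Iteration gives

$$\sup_{Z_\rho}\phi\lesssim\Big(\frac R\rho\Big)^\varepsilon\frac{\Psi_\xi(\rho)}{\Psi_\xi(R)}\sup_{Z_R}\phi\qquad\text{for }\rho\le R. \tag{3.18}$$

**(Step 2) The weight.** Set $\pi=1/R$ where $\delta\ge R/4$, and elsewhere

$$\pi(y)=\frac1{\delta(y)}\Big(\frac R{\delta(y)}\Big)^{d-2+\varepsilon}\frac{\omega(B_{2\delta(y)}(y))}{\omega(B_R(y))}.$$

Part (a) follows from (3.14) and from (3.18), with $\xi$ a boundary point nearest to $y$ and $\rho=2\delta(y)$.

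For (b), the region $\delta\ge R/4$ contributes at most $CR^{d-1}$. Cover the layer $B_R\cap\{\rho\le\delta<2\rho\}$ by balls $B_{\rho/4}(y_i)$ centred in the layer, whose fixed dilates have bounded overlap. There are at most $C(R/\rho)^{d-1}$ such balls. By doubling, $\sum_i\omega(B_{C\rho}(y_i))\lesssim\omega(B_R(y))$ for every $y$ in the layer. The layer thus contributes at most a multiple of

$$\rho^{-1}(R/\rho)^{d-2+\varepsilon}\rho^d(R/\rho)^\sigma=R^{d-1}(\rho/R)^{\varepsilon}.$$

Summing over dyadic $\rho\le R/8$ proves (b). ∎

*Proof of Proposition 3.2.* We have the representation

$$z(x,t)=\int_0^t\!\!\int_\Omega\big(GF-\nabla_yG\cdot H\big)\,dy\,ds .$$

To obtain it, use duality on $(s_0,t)$ and let $s_0\to0$. The initial term vanishes by (3.15), since $z(s_0)\to0$ in $L^2(\Omega)$. The estimates below show that the integrals converge absolutely almost everywhere.

Fix $t_*\le T$ and let $t\in(t_*/2,t_*)$. For $n,i\ge0$ put

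$$t_n=(1-\kappa)^nt_*,\qquad\tau_i=2^{-i}t_*,\qquad R^2=\kappa\min\{t_n,\tau_i\}.$$

Let $z_{n,i}$ be the part of the $H$-integral on which $s\in(t_{n+1},t_n]$ and $t-s\in(\tau_{i+1},\tau_i]$. Let $\pi$ be the weight associated with $t_n$ and $R$. On this part, Lemmas 3.4 and 3.5(a) give

$$|\nabla_yG|\lesssim(1-\kappa)^{n\alpha_0}\,\pi(y)\,\mathcal K_{\tau_i}(x-y).$$

For fixed $s$, the variable $t$ ranges over an interval of length at most $\tau_i$. With $H_n=\int_{t_{n+1}}^{t_n}|H|\,ds$, Minkowski's inequality yields

$$\Big(\operatorname*{avg}_{(t_*/2,t_*)}|z_{n,i}(x,\cdot)|^p\Big)^{1/p}\lesssim2^{-i/p}(1-\kappa)^{n\alpha_0}\int_\Omega\mathcal K_{\tau_i}(x-y)\,\pi H_n\,dy .$$

By Lemma 3.5(b), every ball of radius $R$ satisfies

$$\int_{B_R\cap\Omega}\pi H_n\lesssim R^d(\sqrt{t_n}/R)^{1+\sigma}[\sqrt sH]_{t_*}\lesssim R^d\,2^{i(1+\sigma)/2}[\sqrt sH]_{t_*}.$$

Since $R\le\sqrt{\tau_i}$, a covering of $\Omega$ by such balls bounds the preceding integral by $C2^{i(1+\sigma)/2}[\sqrt sH]_{t_*}$. The sum over $n$ and $i$ converges because $1/p>(1+\sigma)/2$.

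For $F$, use (3.15) and the term $R^{-1}$ in Lemma 3.5(b). The same argument bounds the corresponding part by $C2^{-i/p+i\sigma/2}t_n[F]_{t_*}$. These bounds sum to $Ct_*[F]_{t_*}$. ∎

### 3.5 A Yudovich argument for proving Theorem 3.1

*Proof of Theorem 3.1.* Let $(M',\vec S')$ be a second weak solution, and first let $T$ be small. Fix $\alpha$ such that Lemma 3.3 holds for both solutions, and take $\sigma=1-\alpha/2$. We may assume $\eta_j\ge T^{1/4}$. Set

$$m=M-M',\qquad z_j=S_j-S_j',\qquad y(t)=\max_{j\in J}\mathcal N_t(z_j),\qquad Y(t)=\int_0^ty,$$

with $y=0$ if $J=\emptyset$. The function $y$ is bounded and non-decreasing.

**(Step 1) Biomass and immobile substrates.** For $j\in J$, a dyadic decomposition gives $\int_0^t|z_j|\,ds\le ty(t)$. For $l\notin J$, Gronwall's lemma then gives

$$|z_l(x,t)|\lesssim\int_0^t|m(x,s)|\,ds+ty(t). \tag{3.19}$$

Hence (3.3) holds with $e(t)=Cty(t)$, after increasing $L$. Let $\widetilde m=|m|+\int_0^t|m|\le2$. By Proposition 3.1, for $r\le\ell(x,s)/2$,

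$$\operatorname*{avg}_{B_r(x)\times(s/2,s)}\widetilde m\lesssim Y(s)\,(\sqrt s/r)^{\alpha/2}. \tag{3.20}$$

**(Step 2) Mobile substrates.** For $j\in J$, write

$$D_j(M,\vec S)-D_j(M',\vec S')=c_{j0}m+\sum_ic_{ji}z_i,$$

with bounded difference quotients $c_{ji}$ that vanish if $D_j$ is independent of $s_i$. Then $z_j$ solves (3.12) with

$$A=\nu_jD_j(M,\vec S),\qquad\mathbf b=\nu_j(\mathbf v_j+c_{jj}\nabla S_j'),\qquad H=\nu_j\Big(c_{j0}m+\sum_{i\ne j}c_{ji}z_i\Big)\nabla S_j',$$

and $F=f_j(M,\vec S)-f_j(M',\vec S')$. By Lemma 3.3, Proposition 3.2 applies. By (3.19) and (3.20), $[F]_t\lesssim y(t)$.

For $q\ge2d+4$ and $r\le\ell(x,s)/2$, (3.9) gives

$$\sqrt s\Big(\operatorname*{avg}_{B_r(x)\times(s/2,s)}|\nabla S_j'|^q\Big)^{1/q}\lesssim\eta_j\Big(\frac{\sqrt s}r\Big)^{1-\alpha}+\frac{q\sqrt s}{(r^ds)^{1/q}}\lesssim q\,\eta_j\Big(\frac{\sqrt s}r\Big)^{1-\alpha}.$$

We estimate $[\sqrt sH]_t$ by Hölder's inequality. For the mobile $z_i$, and for the term $ty(t)$ in (3.19), we use one fixed exponent $q\ge p/(p-1)$. For $\widetilde m$ we leave $q$ free and use (3.20) together with $\widetilde m\le2$. Proposition 3.2 then yields

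$$\mathcal N_t(z_j)\lesssim\eta_j\sum_{i\to j}\mathcal N_t(z_i)+\Theta,\qquad\Theta:=Ty(t)+qY(t)^{1-1/q},$$

with a constant independent of $q$. The sum runs over those $i\in J\setminus\{j\}$ on which $D_j$ depends.

**(Step 3) Uniqueness for small times.** Let $y_c$ and $\eta_c$ be the maxima of $\mathcal N_t(z_j)$ and $\eta_j$ over $J_c$, taken to be zero if $J_c=\emptyset$. Induction along the order in (U4) gives $y\lesssim y_c+\Theta$. On the other hand, $y_c\lesssim\eta_cy+\Theta$. Since $\eta_c\to0$ as $T\to0$, for small $T$ we obtain

$$Y'=y\le C_3\,q\,Y^{1-1/q}\qquad\text{for all }q\ge2d+4 .$$

We conclude as in Yudovich [23]. Integration gives $Y(t)\le(C_3t)^q$, and $q\to\infty$ shows that $Y(t)=0$ for $t<1/C_3$. By (3.19) and (3.20), the two solutions coincide for small times.

**(Step 4) Continuation.** Return to the original $T$. Let $[0,t_0]$ be the maximal interval on which the solutions coincide, and suppose that $t_0<T$. By assumption, $\operatorname{ess\,sup}M(t_0)<1$. The estimates (3.7), (3.10) and (3.11) hold on $(0,t_0]$, with constants depending on $t_0$. Hence the data at time $t_0$ satisfy (U3), and $J_d=\emptyset$ for these data. Of the bounds in (P6) we have only used that $h_j$ is bounded and $0\le h_0\le\sup h_0<1$. The argument can thus be restarted at $t_0$, a contradiction. ∎

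## 4 Non-uniqueness for discontinuous initial data

We now show that (U4) cannot be omitted, whatever the length of the cycle. Indices are taken modulo $k$.

**Theorem 4.1 (A continuum of solutions).** *Let $k\ge2$, $T>0$, $\Omega=(-1,1)$ and $\Gamma_1=\partial\Omega$. Let $D_0$ satisfy (P1) and (U1), let $\nu_j=1$, $\mathbf v_j=0$, $f_0=f_j=0$, and*

$$M_0=h_0=\tfrac12,\qquad S_{0,j}=\mathbf 1_{(0,1)},\qquad h_j(-1)=0,\quad h_j(1)=1 .$$

*There are smooth coefficients $D_j=D_j(s_j,s_{j+1})$ satisfying (P2) for which (1.1) has a continuum of weak solutions.*

These data satisfy (P1)–(P6), (P4\*) and (U1)–(U3). Since $M\equiv\frac12$, only the substrates have to be considered. We first prescribe a family of similarity profiles and recover the diffusivities by the classical Boltzmann–Matano formula. We then localise the self-similar solutions, in the spirit of Jia and Šverák [15].

### 4.1 A family of similarity profiles

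**Lemma 4.1 (Profiles).** *There are smooth $D_j(s_j,s_{j+1})$ satisfying (P2), and pairwise distinct smooth maps $W^\varepsilon:\mathbb R\to\mathbb R^k$, indexed by small $|\varepsilon|$, such that*

$$\big(D_j(W^\varepsilon)(W_j^\varepsilon)'\big)'+\tfrac\xi2(W_j^\varepsilon)'=0,\qquad W_j^\varepsilon(-\infty)=0,\quad W_j^\varepsilon(\infty)=1 .$$

*The derivatives $(W_j^\varepsilon)'$ have Gaussian decay.*

*Proof.* **(Step 1) The profiles.** Let $U_j(\xi)=(4\pi j)^{-1/2}\int_{-\infty}^\xi\exp(-\eta^2/4j)\,d\eta$. Choose smooth $\lambda_j>0$ such that $\lambda_jU_j'$ equals $a_jU_j$ for $\xi\le-1$ and $a_j(1-U_j)$ for $\xi\ge1$, with constants $a_j>0$. After multiplying by suitable constants, $\lambda_1<\dots<\lambda_k$ on $[-2,2]$.

The functions $U_j'$ are linearly independent on $(-1,1)$. Hence there is $\theta\in C_c^\infty(-1,1)$ with $\int_{\mathbb R}(\theta+\lambda_j)U_j'=0$ for all $j$. Set

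$$W_j^\varepsilon=U_j+\varepsilon(\theta+\lambda_j)U_j',\qquad d_j^\varepsilon(\xi)=\frac1{2(W_j^\varepsilon)'(\xi)}\int_\xi^\infty\eta\,(W_j^\varepsilon)'(\eta)\,d\eta .$$

For $\pm\xi\ge1$ we have $(W_j^\varepsilon)'=(1\mp\varepsilon a_j)U_j'$. Thus $(W_j^\varepsilon)'>0$ on $\mathbb R$ for small $|\varepsilon|$, and $d_j^\varepsilon$ is smooth in $(\xi,\varepsilon)$. By definition, the profile equation holds with $d_j^\varepsilon$ in place of $D_j(W^\varepsilon)$.

Clearly $d_j^\varepsilon=j$ if $\varepsilon=0$ or $\xi\ge1$. The choice of $\theta$ gives $\int_{\mathbb R}\eta\,(W_j^\varepsilon)'\,d\eta=0$, so $d_j^\varepsilon=j$ for $\xi\le-1$ as well.

**(Step 2) The coefficients.** Consider $X_j(\xi,\varepsilon)=(W_j^\varepsilon(\xi),W_{j+1}^\varepsilon(\xi))$. On $[-2,2]\times\{0\}$ this map is injective, and its Jacobian equals

$$U_j'U_{j+1}'(\lambda_{j+1}-\lambda_j)\ne0 .$$

For small $\varepsilon_1$, it is therefore a diffeomorphism of $(-2,2)\times(-\varepsilon_1,\varepsilon_1)$ onto an open set. Let $\chi\in C_c^\infty(-\varepsilon_1,\varepsilon_1)$ be a cut-off function equal to $1$ for $|\varepsilon|\le\varepsilon_1/2$. Define

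$$D_j(X_j(\xi,\varepsilon))=j+\chi(\varepsilon)\big(d_j^\varepsilon(\xi)-j\big)$$

on this open set, and $D_j=j$ elsewhere. Then $D_j-j\in C_c^\infty(\mathbb R^2)$, and $|D_j-j|\le\frac12$ if $\varepsilon_1$ is small.

Let $|\varepsilon|\le\varepsilon_1/2$. For $|\xi|<2$ we have $D_j(W^\varepsilon(\xi))=d_j^\varepsilon(\xi)$ by construction. For $|\xi|\ge2$ and small $\varepsilon_1$, monotonicity shows that $W_j^\varepsilon(\xi)$ differs from all $W_j^{\varepsilon'}(\xi')$ with $|\xi'|\le1$ and $|\varepsilon'|\le\varepsilon_1$. Hence both sides equal $j$. ∎

### 4.2 Proof of Theorem 4.1

The function $\Sigma^\varepsilon(x,t)=W^\varepsilon(x/\sqrt t)$ solves the substrate equations on $\mathbb R$. It tends to $\vec S_0$ in $L^2(\Omega)$ as $t\to0$, and $|\partial_x\Sigma^\varepsilon|\lesssim t^{-1/2}$. Let $\varrho$ be affine in $x$ and such that $\Sigma^\varepsilon+\varrho$ has the boundary values $h_j$. Then $\varrho$ and its first derivatives are $O(\exp(-c/t))$.

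For $\tau>0$, [20, Theorem 3.1] provides a weak solution $\vec S^\tau$ on $(\tau,T+\tau)$ with the initial value $(\Sigma^\varepsilon+\varrho)(\tau)$. Let $Z=\vec S^\tau-\Sigma^\varepsilon-\varrho$. The difference of the fluxes is

$$D_j(\vec S^\tau)\,\partial_x(Z_j+\varrho_j)+\big(D_j(\vec S^\tau)-D_j(\Sigma^\varepsilon)\big)\partial_x\Sigma_j^\varepsilon .$$

Testing the difference of the equations with $Z$ gives, with norms in $L^2(\Omega)$ and some $K\ge1$,

$$\frac d{dt}\|Z\|^2\le\frac Kt\|Z\|^2+C\exp(-c/t),\qquad Z(\tau)=0 .$$

Hence, uniformly in $\tau$,

$$\|Z(t)\|^2\le Ct^K\int_0^ts^{-K}\exp(-c/s)\,ds\lesssim t^2 .$$

Testing with $S_j^\tau-(1+x)/2$ bounds the shifted solutions $\vec S^\tau(\cdot+\tau)$ in $L^2(0,T;H^1(\Omega))\cap H^1(0,T;H^{-1}(\Omega))$. By the Aubin–Lions lemma, a subsequence converges weakly in this space and strongly in $L^2(Q)$ as $\tau\to0$. The coefficients $D_j$ are bounded and continuous, so the limit $\vec S^{(\varepsilon)}$ is a weak solution with the initial value $\vec S_0$. It satisfies

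$$\|\vec S^{(\varepsilon)}(t)-\Sigma^\varepsilon(t)\|\lesssim t .$$

For $\varepsilon\ne\varepsilon'$, scaling gives $\|\Sigma^\varepsilon(t)-\Sigma^{\varepsilon'}(t)\|\gtrsim|\varepsilon-\varepsilon'|\,t^{1/4}$ for small $t$. The solutions $\vec S^{(\varepsilon)}$ are therefore pairwise distinct. ∎
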